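\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{mathtools,amssymb,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{AIstatement}{AI Statement}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spch}{\Spc^{\mathrm h}}
\newcommand{\Wh}{W^{\mathrm h}}
\newcommand{\cH}{\mathcal H}
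\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\MK}{\mathrm{Mod}\textup{-}\cK}
\newcommand{\mK}{\mathrm{mod}\textup{-}\cK}
\newcommand{\ML}{\mathrm{Mod}\textup{-}\cL}
\newcommand{\mL}{\mathrm{mod}\textup{-}\cL}
\newcommand{\AI}{\bar{\mathcal A}_{\cI}}
\newcommand{\unit}{\mathbf 1}
\newcommand{\inv}{^{-1}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\SET}[2]{\big\{\,#1\ \big|\ #2\,\big\}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}

\title{Preservation of layers via presentations of the unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balmer, Kommerell and Van Rooy showed that a tt-functor which is an equivalence over a Thomason subset identifies the layers over that subset. We give a short and elementary proof, with explicit inverses, by presenting the unit of such a layer as the cokernel of a map between objects supported on the subset.
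\end{abstract}

\maketitle

\section{Introduction}

We begin with an element~$r$ of a commutative ring~$R$ and the exact triangle
\[
\Sigma\inv\cone(r)\longrightarrow R\xrightarrow{\ r\ }R\longrightarrow\cone(r)
\]
of perfect complexes. A homological functor that kills the middle map turns the first map into an epimorphism. So, once $r$ is set to zero, the unit~$R$ becomes a quotient of an object supported on~$V(r)$. We shall see that this happens throughout tensor-triangular geometry, and that it accounts for the main theorem of Balmer--Kommerell--Van Rooy~\cite{BKV}.

To state that theorem, let $\cK$ be an essentially small rigid tt-category and let~$\cI$ be a Serre $\otimes$-ideal in the category~$\mK$ of finitely presented $\cK$-modules. Its \emph{layer} is the Gabriel quotient $\AI=\MK/\Loc(\cI)$. Write $\Wh(\cI)$ for the set of homological primes containing~$\cI$ and $\pi\colon\Spch(\cK)\to\Spc(\cK)$ for the comparison map. We say that~$\cI$ \emph{lives over} a Thomason subset $Y\subseteq\Spc(\cK)$ if $\Wh(\cI)\subseteq\pi\inv(Y)$. As usual, $\cK_Y$ consists of the objects supported on~$Y$.

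\begin{thm}[{\cite[Theorem~5.9]{BKV}; see Theorem~\ref{thm:main}}]
\label{thm:main-intro}
Let $F\colon\cK\to\cL$ be a tt-functor between essentially small rigid tt-categories. Let $Y\subseteq\Spc(\cK)$ be Thomason, with preimage $Y'\subseteq\Spc(\cL)$, and suppose that~$F$ restricts to an equivalence $\cK_Y\isoto\cL_{Y'}$. Then $\cJ\mapsto\cI=(F_!)\inv(\cJ)$ is an inclusion-preserving bijection from the Serre $\otimes$-ideals of~$\mL$ living over~$Y'$ to those of~$\mK$ living over~$Y$. For each such pair, $F$ induces an equivalence
\[
\frac{\MK}{\Loc(\cI)}\isoto\frac{\ML}{\Loc(\cJ)}.
\]
\end{thm}

The proof in~\cite{BKV}, which is the only one we know of, realizes both layers as quotients of~$\MK_Y$. That step, \cite[Theorem~4.6]{BKV}, uses idempotent modules attached to~$Y$, flat injective objects attached to~$\cI$ and to the homological primes, and the Nilpotence Theorem of~\cite{Balmer20}. A base-change formula \cite[Lemma~5.7]{BKV} then matches up localizing $\otimes$-ideals on the two sides. These need not be of finite type, so the return to finitely presented modules takes a further theorem, the finite-type criterion \cite[Theorem~2.14]{BKV}.

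Our proof uses none of these results. Besides the formal properties of modules and Gabriel quotients listed in Section~\ref{sec:prelim}, it needs one fact, which we prove from scratch.

\begin{prop}[{See Proposition~\ref{prop:unit}}]
\label{prop:unit-intro}
A Serre $\otimes$-ideal~$\cI$ lives over~$Y$ if and only if there is a morphism $d\colon b\to a$ in~$\cK_Y$ whose cokernel in~$\AI$ is isomorphic to the unit.
\end{prop}

Here is how the theorem follows. Although $F$ need not have an inverse, every $a\in\cK_Y$ provides a functor in the other direction
\[
G_a=(F|_{\cK_Y})\inv\big(F(a)\otimes-\big)\colon\cL\to\cK
\]
whose composites with~$F$ are $a\otimes-$ and $F(a)\otimes-$. For $d$ as above, preimage under~$G_a$ lifts the ideal~$\cI$ to~$\cL$, and $\coker(G_b\to G_a)$ is inverse to~$F$ on the layers. We also find that $\cJ$ is simply the Serre $\otimes$-ideal generated by~$F_!(\cI)$, so the additional generators in \cite[Remark~5.13]{BKV} can be omitted. Invariance of homological residue fields under completion follows as in~\cite{BKV}; see Corollary~\ref{cor:residue} and Remark~\ref{rem:completion}.

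Several ingredients have precedents. The diagram chase in Proposition~\ref{prop:unit} adapts the argument of Balmer--Krause--Stevenson \cite[\S\,4]{BKS} that the modules on which a map of flat objects is $\otimes$-nilpotent form a Serre $\otimes$-ideal; see also the proof of \cite[Theorem~4.1]{Balmer20}. Saturating an ideal with respect to a rigid object, together with the use of (co)evaluation, comes from \cite[Lemma~3.8]{Balmer20} and reappears in \cite[\S\,3]{BKV}. Presentations of the unit by tensor multiples of a rigid object underlie Coulembier's strongly faithful objects \cite[\S\,2.2]{Coulembier}, in the different setting of abelian envelopes. Finally, the pair $(F,G_a)$ is in the spirit of a Morita context.

\begin{AIstatement}
This note was written by an AI system.
\end{AIstatement}

\section{Background and notation}
\label{sec:prelim}

\begin{hyp}
The letters $\cK$ and~$\cL$ stand for essentially small rigid tt-categories. We do not need them to be idempotent-complete, nor do we assume that~$\pi$ is bijective.
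\end{hyp}

\begin{rec}
\label{rec:modules}
See \cite[Remark~2.6]{Balmer20}. The additive functors from $\cK^{\mathrm{op}}$ to abelian groups form a Grothendieck category~$\MK$, and the finitely presented ones form an abelian subcategory~$\mK$. The Yoneda embedding is homological, and we use it to view $\cK$ inside~$\mK$. The tensor of~$\cK$ extends to one on~$\MK$ that preserves~$\mK$ and is cocontinuous in each variable. Every $c\in\cK$ is flat, meaning that $c\otimes-$ is exact on~$\MK$.
\end{rec}

\begin{rec}
\label{rec:ev}
Let $a\in\cK$ and let $\ev_a\colon a^\vee\otimes a\to\unit$ be the evaluation. By the unit-counit relation, $a\otimes\ev_a$ is a split epimorphism. Thus in~$\mK$ we have an exact sequence
\begin{equation}
\label{eq:ev}
a^\vee\otimes a\xrightarrow{\ \ev_a\ }\unit\longrightarrow C_a\longrightarrow0
\qquad\text{with}\qquad a\otimes C_a=0.
\end{equation}
\end{rec}

\begin{rec}
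\label{rec:layers}
See \cite[Remark~2.7]{Balmer20} and \cite[\S\,2]{BKS}. For a Serre $\otimes$-ideal $\cI\subseteq\mK$, the localizing subcategory $\Loc(\cI)\subseteq\MK$ it generates is a $\otimes$-ideal, and $\Loc(\cI)\cap\mK=\cI$. The layer $\AI=\MK/\Loc(\cI)$ carries a tensor, right exact in each variable, for which the quotient functor $M\mapsto\bar M$ is an exact tensor functor.
\end{rec}

\begin{rec}
\label{rec:functors}
An exact functor $T\colon\cK\to\cL$ extends to an exact cocontinuous functor $T_!\colon\MK\to\ML$ that preserves finitely presented modules; it is a tensor functor if $T$~is. See \cite[Lemmas~2.1 and~2.2]{Krause00} and \cite[Recollection~2.4]{BS}. \emph{From now on we write~$T$ for~$T_!$}, and preimages of Serre subcategories are taken in finitely presented modules. Given two cocontinuous functors on~$\MK$, a natural transformation (or isomorphism) between their restrictions to~$\cK$ extends uniquely to~$\MK$.

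If $T(\cI)\subseteq\cJ$ then $T(\Loc(\cI))\subseteq\Loc(\cJ)$, since $T$ is exact and cocontinuous. By the universal property of the quotient, $T$ then descends to an exact functor~$\bar T$ between the layers. Natural transformations between such functors descend as well.
\end{rec}

\begin{rec}
\label{rec:over}
See \cite[\S\,2]{Balmer05} and \cite[\S\,3]{Balmer20}. The set~$\Spch(\cK)$ of homological primes consists of the maximal proper Serre $\otimes$-ideals $\cH\subset\mK$, and $\pi(\cH)=\cH\cap\cK$. By Zorn's lemma, a Serre $\otimes$-ideal that avoids~$\unit$ lies in a homological prime. A Thomason subset~$Y$ is a union of supports $\supp(x)=\{\cP\mid x\notin\cP\}$. Hence $\pi(\cH)\in Y$ if and only if $\cK_Y\not\subseteq\cH$. So the condition $\Wh(\cI)\subseteq\pi\inv(Y)$ says that no homological prime contains both $\cI$ and~$\cK_Y$. In other words, $\cI$ lives over~$Y$ if and only if
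\begin{equation}
\label{eq:over}
\textit{every Serre $\otimes$-ideal of $\mK$ containing $\cI$ and $\cK_Y$ contains~$\unit$.}
\end{equation}
\end{rec}

\section{Presentations of the unit}
\label{sec:unit}

\begin{dfn}
Let $a\in\cK$. A Serre $\otimes$-ideal $\cI\subseteq\mK$ is \emph{$a$-saturated} if $a\otimes M\in\cI$ implies $M\in\cI$, for all $M\in\mK$. Such an ideal contains the module~$C_a$ of~\eqref{eq:ev}.
\end{dfn}

\begin{prop}
\label{prop:unit}
For a Thomason subset $Y\subseteq\Spc(\cK)$ and a Serre $\otimes$-ideal $\cI\subseteq\mK$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The ideal~$\cI$ lives over~$Y$.
\item There is a morphism $d\colon b\to a$ in~$\cK_Y$ such that $\coker(\bar d)\cong\bar\unit$ in~$\AI$.
\item The ideal~$\cI$ is $a$-saturated for some $a\in\cK_Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii): Let $\Xi$ be the class of morphisms $\xi\colon\unit\to c$ in~$\cK$ whose cone lies in~$\cK_Y$. If $\xi,\xi'\in\Xi$ then $\xi\otimes\xi'=(c\otimes\xi')\circ\xi$ belongs to~$\Xi$ by the octahedral axiom. Consider
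\[
\cN=\SET{M\in\mK}{\bar M\otimes\bar\xi=0\text{ in }\AI\text{ for some }\xi\in\Xi}.
\]
This class is stable under tensoring with objects of~$\mK$. To see that it is Serre, take a short exact sequence $0\to M_1\to M_2\to M_3\to0$ in~$\mK$ and $\xi\colon\unit\to c$ in~$\Xi$. As $c$ is flat, we get a commutative diagram with exact rows:
\[
\begin{tikzcd}[row sep=1.8em]
0\ar[r]&\bar M_1\ar[r]\ar[d,"1\otimes\bar\xi"]&\bar M_2\ar[r]\ar[d,"1\otimes\bar\xi"]&\bar M_3\ar[r]\ar[d,"1\otimes\bar\xi"]&0\\
0\ar[r]&\bar M_1\otimes\bar c\ar[r]&\bar M_2\otimes\bar c\ar[r]&\bar M_3\otimes\bar c\ar[r]&0.
\end{tikzcd}
\]
If the middle vertical map is zero, so are the outer ones. Conversely, suppose that $\bar M_3\otimes\bar\xi=0$ and $\bar M_1\otimes\bar\xi'=0$ with $\xi'\in\Xi$. Then $\bar M_2\otimes\bar\xi$ lands in the subobject $\bar M_1\otimes\bar c$, on which $\bar M_2\otimes\bar c\otimes\bar\xi'$ vanishes. Hence $\bar M_2\otimes\bar\xi\otimes\bar\xi'=0$. So $\cN$ is a Serre $\otimes$-ideal.

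Clearly $\cI\subseteq\cN$. For $x\in\cK_Y$, the map $\xi\colon\unit\to\cone(\ev_x)$ belongs to~$\Xi$, and $x\otimes\xi=0$ because $x\otimes\ev_x$ is a split epimorphism. So $\cK_Y\subseteq\cN$ too. By~\eqref{eq:over} we get $\unit\in\cN$, that is, $\bar\xi=0$ for some $\xi\in\Xi$. Complete this~$\xi$ to an exact triangle
\[
w\xrightarrow{\ u\ }a\xrightarrow{\ \epsilon\ }\unit\xrightarrow{\ \xi\ }\Sigma w.
\]
Then $a\in\cK_Y$ and $\bar w\to\bar a\to\bar\unit\to0$ is exact. In particular $\bar\epsilon\otimes\bar w\colon\bar a\otimes\bar w\to\bar w$ is an epimorphism. Put $b=a\otimes w\in\cK_Y$ and $d=u\circ(\epsilon\otimes w)$. Then $\coker(\bar d)=\coker(\bar u)\cong\bar\unit$.

(ii)$\Rightarrow$(iii): Since $\bar\unit$ is a quotient of~$\bar a$, every $\bar M$ is a quotient of $\bar a\otimes\bar M$. So if $M\in\mK$ and $a\otimes M\in\cI$ then $\bar M=0$, which means $M\in\cI$.

(iii)$\Rightarrow$(i): In~\eqref{eq:ev} we have $a^\vee\otimes a\in\cK_Y$ and $C_a\in\cI$. This gives~\eqref{eq:over}.
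\end{proof}

\section{Equivalence of layers}
\label{sec:main}

Fix a tt-functor $F\colon\cK\to\cL$ and a Thomason subset $Y\subseteq\Spc(\cK)$. Its preimage~$Y'$ under $\varphi=\Spc(F)$ is Thomason, since $\varphi\inv(\supp(x))=\supp(F(x))$ for $x\in\cK$. We assume that $F$ is an \emph{equivalence over~$Y$}, that is, it restricts to an equivalence $\cK_Y\isoto\cL_{Y'}$.

\begin{cons}
\label{cons:G}
Let $E\colon\cL_{Y'}\to\cK_Y$ be a quasi-inverse of this exact equivalence; it is again exact. For $a\in\cK_Y$, the functor $F(a)\otimes-$ takes values in the ideal~$\cL_{Y'}$, so we obtain an exact functor
\[
G_a=E\big(F(a)\otimes-\big)\colon\cL\longrightarrow\cK_Y\subseteq\cK.
\]
A morphism $d\colon b\to a$ in~$\cK_Y$ induces a natural transformation $G_d\colon G_b\to G_a$. For $x\in\cK$ and $y\in\cL$ we have $G_aF(x)\cong EF(a\otimes x)\cong a\otimes x$ and $FG_a(y)\cong F(a)\otimes y$, naturally in $a$, $x$ and~$y$. Extending to modules as in Recollection~\ref{rec:functors}, we get isomorphisms
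\begin{align}
G_aF(M)&\cong a\otimes M,\label{eq:GF}\\
FG_a(N)&\cong F(a)\otimes N,\label{eq:FG}
\end{align}
natural in $M\in\MK$ and $N\in\ML$. They remain natural in $a\in\cK_Y$ by uniqueness of the extension.
\end{cons}

\begin{thm}
\label{thm:main}
With the above hypotheses, $\Psi(\cJ)=F\inv(\cJ)$ defines an isomorphism of posets
\[
\left\{\begin{array}{c}\text{Serre $\otimes$-ideals $\cJ\subseteq\mL$}\\ \text{with $\Wh(\cJ)\subseteq\pi\inv(Y')$}\end{array}\right\}
\isoto
\left\{\begin{array}{c}\text{Serre $\otimes$-ideals $\cI\subseteq\mK$}\\ \text{with $\Wh(\cI)\subseteq\pi\inv(Y)$}\end{array}\right\}.
\]
Its inverse sends $\cI$ to the Serre $\otimes$-ideal $\ideal{F(\cI)}$ generated by~$F(\cI)$. For $\cI=\Psi(\cJ)$, the induced functor $\bar F\colon\MK/\Loc(\cI)\to\ML/\Loc(\cJ)$ is an equivalence.
\end{thm}

\begin{proof}
\emph{The map~$\Psi$ is well defined and injective.}
Let $\cJ$ live over~$Y'$. Then $\cI=F\inv(\cJ)$ is a Serre $\otimes$-ideal, as $F$ is an exact tensor functor. By~\eqref{eq:FG} we have
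\begin{equation}
\label{eq:GJ}
G_e(\cJ)\subseteq\cI\qquad\text{for every }e\in\cK_Y.
\end{equation}
Every object of~$\cL_{Y'}$ comes from~$\cK_Y$, so Proposition~\ref{prop:unit} for~$\cL$ gives $a\in\cK_Y$ such that $\cJ$ is $F(a)$-saturated. If $a\otimes M\in\cI$ then $F(a)\otimes F(M)\in\cJ$, hence $F(M)\in\cJ$. Thus $\cI$ is $a$-saturated, and it lives over~$Y$ by the same proposition.

Now let $N\in\cJ$. Applying $F(-)\otimes N$ to~\eqref{eq:ev} and using~\eqref{eq:FG}, we get an exact sequence
\[
F\big(a^\vee\otimes G_a(N)\big)\longrightarrow N\longrightarrow F(C_a)\otimes N\longrightarrow0.
\]
Both $G_a(N)$ and~$C_a$ belong to~$\cI$, so $N\in\ideal{F(\cI)}$. Since $F(\cI)\subseteq\cJ$, this proves $\cJ=\ideal{F(\cI)}$. In particular, $\cI$ determines~$\cJ$.

\smallbreak
\emph{The map~$\Psi$ is surjective.}
Let $\cI$ live over~$Y$ and choose $a\in\cK_Y$ such that $\cI$ is $a$-saturated. As $G_a$ is exact, $\cJ=G_a\inv(\cI)$ is a Serre subcategory of~$\mL$. By~\eqref{eq:GF},
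\[
F\inv(\cJ)=\SET{M\in\mK}{a\otimes M\in\cI}=\cI.
\]
Together with~\eqref{eq:FG}, this gives for every $N\in\mL$
\begin{equation}
\label{eq:sat}
F(a)\otimes N\in\cJ\iff G_a(N)\in\cI\iff N\in\cJ.
\end{equation}
For $N\in\cJ$ and $N'\in\mL$, the module $G_a(N)\otimes G_a(N')$ lies in~$\cI$. Its image under~$F$ therefore lies in~$\cJ$, and this image is $F(a)\otimes F(a)\otimes N\otimes N'$ by~\eqref{eq:FG}. Using~\eqref{eq:sat} twice, we get $N\otimes N'\in\cJ$. So $\cJ$ is a Serre $\otimes$-ideal. It is $F(a)$-saturated by~\eqref{eq:sat}, hence lives over~$Y'$, and $\Psi(\cJ)=\cI$.

We have shown that $\Psi$ is bijective with inverse $\cI\mapsto\ideal{F(\cI)}$. Both maps preserve inclusions.

\smallbreak
\emph{The functor~$\bar F$ is an equivalence.}
Let $\cI=\Psi(\cJ)$. By Proposition~\ref{prop:unit}, we can choose $d\colon b\to a$ in~$\cK_Y$ with $\coker(\bar d)\cong\bar\unit$ in~$\AI$. By $F(\cI)\subseteq\cJ$ and~\eqref{eq:GJ}, the functors $F$, $G_a$ and~$G_b$ descend to the layers, and so do the transformation~$G_d$ and the isomorphisms \eqref{eq:GF} and~\eqref{eq:FG}. Taking cokernels objectwise, define
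\[
\bar G=\coker\big(\bar G_d\colon\bar G_b\to\bar G_a\big)\colon\ \ML/\Loc(\cJ)\longrightarrow\MK/\Loc(\cI).
\]
Recall that \eqref{eq:GF} and~\eqref{eq:FG} are natural in~$a$, that $\bar F$ is exact with $\bar F(\bar\unit)\cong\bar\unit$, and that the tensor is right exact. We obtain natural isomorphisms
\begin{align*}
\bar G\bar F(\bar M)&\cong\coker(\bar d\otimes\bar M)\cong\coker(\bar d)\otimes\bar M\cong\bar M,\\
\bar F\bar G(\bar N)&\cong\coker\big(\bar F(\bar d)\otimes\bar N\big)\cong\bar F\big(\coker(\bar d)\big)\otimes\bar N\cong\bar N.
\end{align*}
So $\bar G$ is a quasi-inverse of~$\bar F$.
\end{proof}

\begin{cor}[{\cite[Corollary~5.14]{BKV}}]
\label{cor:residue}
Preimage under~$F$ is a bijection $\pi\inv(Y')\isoto\pi\inv(Y)$, and $F$ induces an equivalence between the homological residue fields at corresponding primes.
\end{cor}

\begin{proof}
Each poset in Theorem~\ref{thm:main} is closed under enlarging ideals. Its maximal proper elements are therefore the homological primes that it contains, namely those in~$\pi\inv(Y')$, respectively~$\pi\inv(Y)$. The isomorphism~$\Psi$ matches these elements, and their layers are by definition the homological residue fields.
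\end{proof}

\begin{rem}
\label{rem:completion}
Let $\cT$ be a rigidly-compactly generated tt-category, with dualizable objects~$\cT^{\mathrm d}$, and let $Y\subseteq\Spc(\cT^{\mathrm d})$ be Thomason. Balmer and Sanders \cite[Theorem~4.6]{BS} show that the completion functor $\cT^{\mathrm d}\to\widehat{\cT}^{\mathrm d}$ along~$Y$ is an equivalence over~$Y$; see also \cite[Recollection~5.20]{BKV}. Applied to this functor, Theorem~\ref{thm:main} and Corollary~\ref{cor:residue} recover the invariance under completion of the layers and the homological residue fields over~$Y$, that is, \cite[Theorem~1.2 and Corollary~5.21]{BKV}.
\end{rem}

\end{document}
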